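\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[margin=1.45in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
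\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Holomorphic forms along regular foliations]{Holomorphic forms along regular foliations -- counterexamples to closedness and to Bogomolov--Sommese vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 32M25. Secondary: 14F17, 32M15, 14G35.}

\begin{abstract}
  The Bogomolov--Sommese and Akizuki--Nakano vanishing theorems are
  shown to fail along the leaves of regular holomorphic foliations on
  projective manifolds. For each $n\geq 3$ we construct a regular
  foliation of rank $n$ whose bundle of $(n-1)$-forms contains a big
  line subbundle. For $n\geq 5$ it also contains an ample invertible
  subsheaf.

  We prove as well that a global holomorphic form along a regular
  foliation need not be closed. This happens already for $1$-forms
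  along a foliation of rank two on a projective fivefold. All the
  examples are built from cones of matrices of rank one in compact
  quotients of the Siegel domain.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The holomorphic forms on a complex projective manifold $M$ obey two
basic constraints. First, every global holomorphic form is closed.
Second, the bundles of forms contain no line bundle that is too
positive: if $L\to\Omega^p_M$ is a nonzero morphism from a line
bundle, then the Iitaka dimension of $L$ is at most $p$. In particular,
$L$ is not big if $p<\dim M$. This is the \emph{Bogomolov--Sommese
  vanishing theorem} \cite{Bogomolov79}, \cite[\S6]{EsVi92}. For ample
$L$ it is a case of the Akizuki--Nakano theorem \cite{AkNa54}.

A regular holomorphic foliation $F\subseteq TW$ of rank $r$ on a
projective manifold $W$ has its own de Rham complex
$(\Omega^\bullet_F,d_F)$, with $\Omega^p_F=\wedge^pF^*$. The leaves are
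complete K\"ahler manifolds of bounded geometry, and both constraints
have evident counterparts along them.
\begin{enumerate}
\item[(Q1)] Is every global holomorphic section of $\Omega^p_F$ closed
  for $d_F$?
\item[(Q2)] Does $\Hom(L,\Omega^p_F)$ vanish if $p<r$ and $L$ is big,
  or at least if $L$ is ample?
\end{enumerate}
To our knowledge, both questions were open. This paper answers them in
the negative. We show in Theorem~\ref{main_positive} that for each
$n\geq 3$ there is a regular foliation $F$ of rank $n$ on a projective
manifold such that $\Omega^{n-1}_F$ has a big line subbundle, and an
ample invertible subsheaf if $n\geq 5$. We show in
Theorem~\ref{main_closed} that there is a regular foliation of rank $2$
on a projective fivefold with non-closed holomorphic $1$-forms.

\subsubsection*{Motivation and earlier work}
The regularity of $F$ is the point of the two questions. For instance,
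the Borel subalgebra of $\mathfrak{sl}_2$ acting on the space $\PP^3$ of
binary cubics defines a singular foliation with trivial tangent sheaf.
Since this Lie algebra is not abelian, one of the dual $1$-forms is not
closed. A regular foliation cannot behave in this way, because the
bracket of two vector fields on a compact K\"ahler manifold always has
a zero (see \cite{Lieberman78}).

Both questions have positive answers if the leaves are compact. For
non-compact leaves the standard replacement of integration is an
invariant transverse measure, that is, a closed positive current
directed by $F$ \cite{Sullivan76}. We recall these positive cases in
Proposition~\ref{known}. Demailly's integrability theorem
\cite{Demailly02} is a classical source of such currents. They are used
by Druel, Pereira, Pym and Touzet in their study of numerically flat
foliations \cite{DPPT24}, and their existence is a hypothesis of the
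Hodge theoretic step in the same authors' proof of Bondal's conjecture
in dimension five \cite[\S3, \S4.2]{DPPT26}. One would like to know how
much Hodge theory survives along the leaves when no such current is
given. Our examples show that even its most elementary consequences can
fail, although the foliation has no singularities.

Let us describe the construction. In the Siegel half space of symmetric
$n\times n$ matrices, consider the cones
\[
\{\tau\mid \operatorname{rank}(\tau-\xi)\leq 1\}.
\]
The vertex $\xi$ is allowed to lie \emph{outside} the half space. After
blowing up their vertices, these cones become the leaves of a regular
foliation $F$ on a bundle over any compact quotient of the half space.
Each leaf projects along its rulings to a projective space $\PP^{n-1}$.
The pullbacks of the canonical bundles of these projective spaces form
a line subbundle of $\Omega^{n-1}_F$. It is flat along the rulings, and
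it turns out nevertheless to be big on the total space.

The ingredients are classical. The directions of rank one form the
characteristic bundle used by Mok \cite{Mok89}. The blown up cones are
resolutions of Schubert varieties in the manner of Bott--Samelson and
Demazure \cite{Demazure74}, and forms along a double fibration are the
basic objects of the Penrose transform \cite{BaEa89}. For (Q1) we also
need automorphic forms of weight one. We get them by pulling back theta
constants along a symplectic embedding, a device that goes back to
Shimura \cite{Shimura67,Shimura79}.

\subsubsection*{Applications}
Taking products, we find that (Q2) fails for big line bundles whenever
$2r/3\leq p<r$, and for ample ones whenever $4r/5\leq p<r$. Question
(Q1) fails in each codimension at least $3$ whenever $0<p<r$, which is
the largest possible range of degrees. Hence the Hodge to de Rham
spectral sequence of a regular foliation need not degenerate at its
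first page. The leafwise versions of the Castelnuovo--de Franchis lemma,
of Bogomolov's bound for $1$-forms and of Demailly's integrability
theorem are false as well.

\subsection*{Outline and main results}
\paragraph{In \textbf{Section \ref{preliminaries}}} we collect the facts
that we need on forms along a foliation, on ampleness and on the Siegel
domain.

\paragraph{In \textbf{Section \ref{construction}}} we define the cone
foliation of a compact Siegel quotient and compute the relevant bundles
of forms.

\paragraph{In \textbf{Section \ref{positive}}} we prove that these
bundles contain big and ample line bundles, and so answer (Q2).

\paragraph{In \textbf{Section \ref{nonclosed}}} we construct non-closed
forms, and so answer (Q1).

\paragraph{\textbf{Appendix}} In Section~\ref{appendix} we construct the
lattice and the automorphic forms used in Section~\ref{nonclosed}.

\subsection*{Notation and conventions}
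Manifolds are complex and connected, and bundles, sections and maps are
holomorphic unless we say otherwise. A line bundle is \textbf{big} if,
as a $\Q$-divisor, it is the sum of an ample and an effective divisor.
We refer to \cite{Lazarsfeld04} for the basic properties of nef, big and
relatively ample bundles. Tensor powers of a line bundle $A$ are written
$A^k$. We use the same letter for a bundle and for its pullbacks under
the projections of a tower of fibrations, when the space is clear.

\section{Preliminaries}\label{preliminaries}
In this section we recall the known positive answers to (Q1) and (Q2),
prove two simple lemmas and fix our description of the Siegel domain.

\subsection{Forms along a regular foliation}
A \textbf{regular foliation} of rank $r$ on a manifold $W$ is an
involutive subbundle $F\subseteq TW$ of rank $r$. The exterior
derivatives of the leaves define the operator
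$d_F\colon\Omega_F^p\to\Omega_F^{p+1}$. The following proposition is
standard, and is included only for comparison.

\begin{proposition}\label{known}
  Let $F$ be a regular foliation of rank $r$ on a projective manifold
  $W$, and let $p<r$.
  \begin{enumerate}
  \item If the union of the compact leaves is Zariski dense, then
    {\rm(Q1)} and {\rm(Q2)} have positive answers.
  \item If $T$ is the current defined by an invariant transverse
    measure, then $d_F\alpha$ vanishes on the support of $T$ for each
    $\alpha\in H^0(W,\Omega^p_F)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), restrict to compact leaves. A big line bundle stays big on
  each subvariety that is not contained in a certain fixed divisor. For
  (2), choose a K\"ahler form $\kappa$. The leafwise exterior derivative
  of $\alpha\wedge\overline{d_F\alpha}\wedge\kappa^{r-p-1}$ is a nonzero
  constant multiple of $|d_F\alpha|^2\kappa^r$, and $T$ vanishes on
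  leafwise exact forms.
\end{proof}

If $H\subseteq F$ is a second regular foliation, then
$\wedge^p(F/H)^*$ is the subbundle of $\Omega_F^p$ formed by the forms
that are killed by contraction with $H$.

\begin{lemma}\label{transversal}
  Let $H\subseteq F$ be regular foliations on $W$, with $H$ of rank one.
  Let $\Sigma\subseteq W$ be a nonempty smooth hypersurface transverse
  to $H$. If a section $\alpha$ of $\wedge^p(F/H)^*$ vanishes at all
  points of $\Sigma$ and satisfies $d_F\alpha=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
  Near a point of $\Sigma$ there are coordinates $(t,z,w)$ in which $H$
  is spanned by $\partial_t$, the foliation $F$ is spanned by
  $\partial_t$ and the $\partial_{z_i}$, and $\Sigma=\{t=0\}$. Then
  $\alpha=\sum_Ia_I\,dz_I$. The coefficient of $dt\wedge dz_I$ in
  $d_F\alpha$ is $\partial_ta_I$. Hence $a_I(t,z,w)=a_I(0,z,w)=0$. So
  $\alpha$ vanishes on an open set, and therefore on $W$.
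\end{proof}

\subsection{An ampleness criterion}
\begin{lemma}\label{ample}
  Let $f\colon Y\to S$ be a morphism of projective manifolds. Let $M$ be
  an ample line bundle on $S$, and let $N$ be a nef and $f$-ample line
  bundle on $Y$. Then $f^*M\otimes N^j$ is ample for all $j\geq 1$.
\end{lemma}

\begin{proof}
  The $\Q$-divisor $f^*M+\varepsilon N$ is ample for small rational
  $\varepsilon>0$, and $(j-\varepsilon)N$ is nef. Their sum is ample.
\end{proof}

\subsection{Compact quotients of the Siegel domain}\label{siegel}
Let $(V_\R,\omega)$ be a real symplectic vector space of dimension $2n$,
with complexification $V$. Let $\Lambda$ be the Grassmannian of
Lagrangian subspaces of $V$. The \textbf{Siegel domain} is the open set
\[
D=\{y\in\Lambda\mid -\sqrt{-1}\,\omega(v,\bar v)>0
\text{ for all } v\in y\setminus\{0\}\}.
\]
In a symplectic basis, its points are the column spans of the matrices
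$\binom{\tau}{1}$, with $\tau$ symmetric and $\operatorname{Im}\tau>0$.
Let $\cY$ be the tautological bundle on $\Lambda$, with fibre $y$ over
$y$, and set $\lambda=\det\cY$. There is an $\Sp(V)$-equivariant
isomorphism $\Omega^1_\Lambda\simeq\Sym^2\cY$.

The group $G=\Sp(V_\R)$ has torsion free cocompact lattices
\cite{Borel63}. Such a lattice $\Gamma$ acts freely and properly on $D$,
and we call $X=\Gamma\backslash D$ a \textbf{compact Siegel quotient} of
degree $n$. Equivariant bundles descend to $X$, and we get
\begin{equation}\label{cotangent}
  \Omega^1_X\simeq\Sym^2\cY,\qquad K_X\simeq\lambda^{n+1}.
\end{equation}
The Bergman metric has negative Ricci curvature and nonpositive
holomorphic bisectional curvature (see \cite{Mok89}). Hence $X$ is
projective, $\lambda$ is ample and $\Omega^1_X$ is nef.

\section{The cone foliation}\label{construction}
In this section we define our foliations and express their bundles of
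forms in terms of tautological bundles. We fix $n\geq 2$ and a compact
Siegel quotient $X=\Gamma\backslash D$ of degree $n$.

\subsection{Definition}
Let $\Fl$ be the manifold of pairs $(u,x)$, with $x\in\Lambda$ and $u$ a
hyperplane in $x$. For such a pair, $u^\perp/u$ is a symplectic plane.
The Lagrangian subspaces containing $u$ correspond to the lines in this
plane. Consider
\[
Z=\{(y,u,x)\mid y,x\in\Lambda,\ u\subseteq y\cap x,\ \dim u=n-1\}
\]
and the maps
\[
Z\xrightarrow{\ \varphi\ }\Fl\xrightarrow{\ \psi\ }\Lambda,\qquad
\varphi(y,u,x)=(u,x),\qquad \psi(u,x)=x.
\]
The map $\varphi$ is a $\PP^1$-bundle and $\psi$ is a
$\PP^{n-1}$-bundle. Hence $Z$ is smooth, and
\[
H=\ker T\varphi\ \subseteq\ F=\ker T(\psi\circ\varphi)
\]
are $\Sp(V)$-invariant regular foliations on $Z$, of ranks $1$ and $n$.
The invariant hypersurface $\Sigma=\{x=y\}$ is a section of $\varphi$.
It is therefore smooth and transverse to $H$.

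Let $Z_D\subseteq Z$ be the open set where $y\in D$. No condition is
imposed on $x$. The group $\Gamma$ acts freely and properly on $Z_D$,
since it does so on $D$. We set
\[
W=\Gamma\backslash Z_D,\qquad
P=\Gamma\backslash\{(y,u)\mid y\in D,\ u\text{ a hyperplane in }y\}.
\]
Forgetting $x$ and then $u$ gives the tower
\[
W\xrightarrow{\ \rho\ }P\xrightarrow{\ \pi\ }X.
\]
Here $\pi$ is the bundle of hyperplanes in $\cY$, and $\rho$ is the
bundle of lines in the vector bundle with fibres $u^\perp/u$. So $W$ is
a projective manifold, of dimension $n(n+1)/2+n=n(n+3)/2$. The objects
$H$, $F$ and $\Sigma$ descend to $W$, and we keep their names. Note that
$\Sigma\subseteq W$ is a section of $\rho$.

\begin{definition}
  The regular foliation $F$ on $W$ is the \textbf{cone foliation} of
  $X$. We call $H$ its \textbf{ruling} and $\Sigma$ its \textbf{vertex
    divisor}.
\end{definition}

\subsection{Forms along the cone foliation}
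Let $\cY$, $\cU$ and $\cX$ be the bundles on $W$ defined by the
tautological bundles with fibres $y$, $u$ and $x$. Set
\[
A=\cY/\cU,\qquad B=\cX/\cU.
\]
The bundles $\cU$ and $A$ are pulled back from $P$, and
$\det\cU=\lambda\otimes A^{-1}$.

\begin{proposition}\label{formulas}
  There are isomorphisms
  \begin{enumerate}
  \item $\cO_W(-\Sigma)\simeq A\otimes B$ and
    $\cO_W(\Sigma)|_\Sigma\simeq A^{-2}|_\Sigma$,
  \item $(F/H)^*\simeq \cU\otimes A\otimes\cO_W(\Sigma)$, and
  \item $\det(F/H)^*\simeq\lambda\otimes A^{n-2}\otimes\cO_W((n-1)\Sigma)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  It is enough to find $\Sp(V)$-equivariant isomorphisms on $Z$.

  The fibres $y/u$ and $x/u$ of $A$ and $B$ are two lines in the
  symplectic plane $u^\perp/u$. So $\omega$ defines a morphism
  $A\otimes B\to\cO_Z$. It vanishes exactly where the two lines agree,
  which is along $\Sigma$. Its zero on each fibre of $\varphi$ is simple.
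  This gives the first isomorphism in (1). The second follows since
  $A=B$ on $\Sigma$.

  The bundle $F/H$ is the pullback under $\varphi$ of the relative
  tangent bundle of $\psi$. The fibre of $\psi$ over $x$ is the space of
  hyperplanes in $x$, and its tangent space at $u$ is $\Hom(u,x/u)$.
  Hence $(F/H)^*\simeq\cU\otimes B^{-1}$. By (1), we have
  $B^{-1}\simeq A\otimes\cO(\Sigma)$, and (2) follows.

  Finally $\cU$ has rank $n-1$, so the determinant of (2) is
  \[
  \det\cU\otimes A^{n-1}\otimes\cO((n-1)\Sigma)
  =\lambda\otimes A^{n-2}\otimes\cO((n-1)\Sigma).\qedhere
  \]
\end{proof}

\section{Big and ample line bundles of forms}\label{positive}
In this section we show that the line bundle in
Proposition~\ref{formulas}(3) answers (Q2).

\subsection{Positivity of the tautological bundles}
Set $C=A^2\otimes\cO_W(\Sigma)$.

\begin{lemma}\label{positivity}
  \begin{enumerate}
  \item The line bundle $A$ on $P$ is nef, and $\lambda\otimes A^j$ is
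    ample on $P$ for all $j\geq1$.
  \item The line bundles $\cO_W(\Sigma)$ and $C$ are $\rho$-ample, and
    $C$ is nef.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{cotangent}, the bundle $A^2$ is a quotient of the nef bundle
  $\pi^*\Omega^1_X$. So $A$ is nef. It restricts to $\cO(1)$ on the
  fibres of $\pi$, and Lemma~\ref{ample} gives (1).

  Both bundles in (2) have degree one on the fibres of $\rho$. An
  irreducible curve that is not contained in $\Sigma$ has nonnegative
  intersection with $A$ and with $\Sigma$, and so with $C$. By
  Proposition~\ref{formulas}(1), the restriction of $C$ to $\Sigma$ is
  trivial. Hence $C$ is nef.
\end{proof}

\subsection{Failure of the vanishing theorems}
\begin{theorem}\label{main_positive}
  Let $F$ be the cone foliation of a compact Siegel quotient of degree
  $n$. It is a regular foliation of rank $n$ on the projective manifold
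  $W$ of dimension $n(n+3)/2$.
  \begin{enumerate}
  \item If $n\geq 3$, then the line subbundle
    $L=\det(F/H)^*\subseteq\Omega^{n-1}_F$ is big.
  \item If $n\geq 5$, then the invertible subsheaf
    $L\otimes\cO_W(-(n-2)\Sigma)\subseteq\Omega^{n-1}_F$ is ample.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume that $n\geq3$. By Lemma~\ref{positivity}, the bundle
  $M=\lambda\otimes A^{n-2}$ is ample on $P$ and $\Sigma$ is
  $\rho$-ample. So $\rho^*M+\varepsilon\Sigma$ is ample for small
  rational $\varepsilon>0$. By Proposition~\ref{formulas}(3), we have
  \[
  L=(\rho^*M+\varepsilon\Sigma)+(n-1-\varepsilon)\Sigma
  \]
  as $\Q$-divisor classes. This proves (1).

  The same formula gives
  \[
  L\otimes\cO_W(-(n-2)\Sigma)\simeq\lambda\otimes A^{n-2}\otimes\cO_W(\Sigma)
  \simeq\rho^*(\lambda\otimes A^{n-4})\otimes C.
  \]
  If $n\geq 5$, then $\lambda\otimes A^{n-4}$ is ample on $P$. Since $C$
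  is nef and $\rho$-ample, (2) follows from Lemma~\ref{ample}.
\end{proof}

\begin{remark}
  The bundle $L$ has a flat partial connection along $H$, so
  $c_1(L)^{\dim W}=0$ by Bott's vanishing theorem \cite{Bott70}. This is
  consistent with the theorem because $L$ is not nef: its restriction to
  $\Sigma\simeq P$ is $\lambda\otimes A^{-n}$. The ample subsheaf has no
  such connection, and it can be split off because $\Sigma$ is transverse
  to $H$ and not invariant.
\end{remark}

\begin{corollary}
  Let $p<r$ be positive integers. If $3p\geq 2r$, then there is a regular
  foliation $F$ of rank $r$ on a projective manifold such that
  $\Omega^p_F$ has a big line subbundle. If $5p\geq 4r$, then there is one
  such that $\Omega^p_F$ has an ample invertible subsheaf.
\end{corollary}

\begin{proof}
  Set $k=r-p$. The two hypotheses read $r\geq 3k$ and $r\geq 5k$. So we
  can write $r=n_1+\dots+n_k$ with all $n_i\geq3$, respectively with all
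  $n_i\geq 5$. Let $F$ be a product of cone foliations $F_i$ of ranks
  $n_i$. The external tensor product of the bundles
  $\Omega^{n_i-1}_{F_i}$ is a direct summand of $\Omega^p_F$. External
  products of big line bundles are big, and those of ample line bundles
  are ample.
\end{proof}

\section{Non-closed holomorphic forms}\label{nonclosed}
In this section we take $n=2$, so that $W$ is a fivefold and $F$ has
rank two.

\subsection{Forms defined by automorphic forms of weight one}
Proposition~\ref{formulas}(3) now reads
\begin{equation}\label{weight_one}
  \lambda\simeq(F/H)^*\otimes\cO_W(-\Sigma)\subseteq\Omega^1_F.
\end{equation}
So each $s\in H^0(X,\lambda)$ defines a form
$\alpha_s\in H^0(W,\Omega^1_F)$. Ampleness only provides sections of
high powers of $\lambda$. The following theorem, which is proved in
Appendix~\ref{appendix}, provides sections of $\lambda$ itself.

\begin{theorem}\label{theta}
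  There is a compact Siegel quotient $X$ of degree $2$ on which
  $\lambda$ is generated by its global sections.
\end{theorem}

\begin{theorem}\label{main_closed}
  Let $F$ be the cone foliation of a quotient $X$ as in
  Theorem~\ref{theta}. Then $d_F\alpha_s\neq0$ for each nonzero
  $s\in H^0(X,\lambda)$. In particular, there is a regular foliation of
  rank two on a projective fivefold with a non-closed holomorphic
  $1$-form.
\end{theorem}

\begin{proof}
  By \eqref{weight_one}, the form $\alpha_s$ is a nonzero section of
  $(F/H)^*$ that vanishes along $\Sigma$. The hypersurface $\Sigma$ is
  transverse to $H$. By Lemma~\ref{transversal}, $\alpha_s$ is not closed.
\end{proof}

\begin{example}
  The following description in coordinates is not needed in the proofs.
  Represent $y$ and $x$ by symmetric $2\times2$ matrices $\tau$ and
  $\xi$. Away from $\Sigma$, the incidence condition is $\tau=\xi+ww^t$,
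  with $w\in\C^2\setminus\{0\}$ defined up to sign. The leaves are given
  by $\xi=\mathrm{const}$. For
  $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$,
  set $j(\tau)=\det(c\tau+d)$. Then $\gamma$ acts by
  \[
  w\longmapsto \bigl(j(\xi)/j(\tau)\bigr)^{1/2}\,\bigl((c\xi+d)^t\bigr)^{-1}w .
  \]
  Hence it multiplies the leafwise form $w_1\,dw_2-w_2\,dw_1$ by
  $j(\tau)^{-1}$. If $f$ is an automorphic form of weight one for
  $\Gamma$, then
  \[
  \alpha=f(\xi+ww^t)\,(w_1\,dw_2-w_2\,dw_1)
  \]
  is $\Gamma$-invariant. For $\xi\in D$ we get
  $d_F\alpha=(2f(\xi)+O(|w|^2))\,dw_1\wedge dw_2$.
\end{example}

\subsection{Consequences}
Forms of degree $0$ and $r$ along a foliation of rank $r$ on a compact
manifold are always closed. No other degree has this property.

\begin{corollary}
  Let $0<p<r$ and $q\geq3$. There is a regular foliation of rank $r$ and
  codimension $q$ on a projective manifold with a non-closed holomorphic
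  $p$-form.
\end{corollary}

\begin{proof}
  Let $S$ and $S'$ be abelian varieties of dimensions $r-2$ and $q-3$,
  and let $z_i$ be linear coordinates on $S$. On $W\times S\times S'$,
  take the foliation $F\oplus TS$ and the form
  $\alpha_s\wedge dz_1\wedge\dots\wedge dz_{p-1}$, with $s\neq0$.
\end{proof}

Recall that on a projective manifold, a line bundle inside $\Omega^1$
has Iitaka dimension at most one. In the same spirit, the
Castelnuovo--de Franchis lemma says that the ratio of two pointwise
proportional holomorphic $1$-forms is constant along their kernel.
Further, a pseudoeffective line bundle inside $\Omega^1$ has an
integrable kernel \cite{Demailly02}. None of this remains true along the
leaves.

\begin{corollary}
  Let $F$ be the foliation in Theorem~\ref{main_closed}.
  \begin{enumerate}
  \item The sections of $\lambda\subseteq\Omega^1_F$ define a morphism
    $W\to\PP^N$ whose differential is injective on $F$ over a dense open
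    set. In particular, the forms $\alpha_s$ are pointwise proportional,
    but their ratios are not all constant along their kernel $H$.
  \item Let $S$ be an elliptic curve. The foliation $F'=F\oplus TS$ on
    $W\times S$ has a nowhere vanishing holomorphic $1$-form $\beta$ with
    $\beta\wedge d_{F'}\beta\neq0$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Since $\lambda$ is ample and globally generated on $X$, it defines a
  finite morphism $X\to\PP^N$. This morphism is an immersion on a dense
  open set. Away from $\Sigma$ we have $u=y\cap x$, so the map
  $(y,u,x)\mapsto(y,x)$ is an immersion there. Hence the differential of
  $W\to X$ is injective on $F$ away from $\Sigma$. This proves (1).

  For (2), take $\beta=\alpha_s+dz$ with $s\neq0$. Its product with
  $d_{F'}\beta$ is $dz\wedge d_F\alpha_s\neq0$.
\end{proof}

\begin{remark}
  Our examples do not cover all the values of the parameters. The bundle
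  $\lambda$ in \eqref{weight_one} is not big on $W$, and we do not know
  whether (Q2) can fail for $p=1$. All our foliations have codimension at
  least three.
\end{remark}

\appendix
\section{Proof of Theorem \ref{theta}}\label{appendix}
We embed the Siegel domain of degree $2$ in the one of degree $8$, in
such a way that weights are doubled. Theta constants have weight one
half, and so they pull back to forms of weight one.

We use the following classical facts \cite[Chapter V]{Igusa72}. Let
$D_g$ be the Siegel domain of degree $g$, and let $\lambda_g$ be the
determinant of its tautological bundle. It is trivialised by the
exterior product $e$ of the columns of $\binom\tau1$. Let
$\Gamma_g(4,8)\subseteq\Sp_{2g}(\Z)$ be Igusa's congruence subgroup,
which is torsion free. Then the theta constants $\theta_m$ with half
integral characteristics have no common zero on $D_g$, and each
$\theta_m^2$ is a modular form of weight one for $\Gamma_g(4,8)$. The
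latter means that $\theta_m^2e$ is a $\Gamma_g(4,8)$-invariant section
of $\lambda_g$.

\medskip

Let $K=\Q(\sqrt2)$, and let $\mathbb B$ be the quaternion algebra over
$K$ defined by
\[
\qi^2=-1,\qquad \qj^2=\sqrt2,\qquad \qi\qj=-\qj\qi.
\]
We write $a\mapsto\bar a$ for its conjugation and $\trd$ for its reduced
trace. The space $M=\mathbb B^2$ has dimension $16$ over $\Q$. For
$a,b\in M$, set
\[
h(a,b)=\bar a_1b_1+\bar a_2b_2,\qquad
E(a,b)=\operatorname{Tr}_{K/\Q}\trd\bigl(h(a,b)\,\qi\bigr).
\]
Since $h(b,a)=\overline{h(a,b)}$ and $\bar\qi=-\qi$, the form $E$ is
alternating. It is preserved by the algebraic group $\mathbf U$ over
$\Q$ with
\[
\mathbf U(\Q)=\{g\in M_2(\mathbb B)\mid \bar g^tg=1\},
\]
which acts on $M$ from the left. The two real embeddings of $K$ give an
$E$-orthogonal decomposition $M\otimes_\Q\R=M_+\oplus M_-$ and a
decomposition $\mathbf U(\R)=U_+\times U_-$. Here the sign is the one of
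the image of $\sqrt2$.

\begin{lemma}\label{places}
  \begin{enumerate}
  \item There is a symplectic space $V_\R$ of dimension $4$ such that
    $U_+=\Sp(V_\R)$, and $(M_+,E)\simeq V_\R\oplus V_\R$ as symplectic
    representations of $U_+$.
  \item The group $U_-$ is the compact symplectic group of rank two. The
    space $(M_-,E)$ is symplectic, and its Siegel domain contains a point
    $y_-$ that is fixed by $U_-$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  At the first embedding, identify the completion of $\mathbb B$ with
  $M_2(\R)$ by
  \[
  \qi\mapsto\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
  \qj\mapsto2^{1/4}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
  \]
  The conjugation becomes $a\mapsto\epsilon^{-1}a^t\epsilon$, and $M_+$
  becomes the space of real $4\times2$ matrices. With
  $\Omega=\diag(\epsilon,\epsilon)$, we get
  \[
  h(a,b)=\epsilon^{-1}a^t\Omega b,\qquad E(a,b)=\tr(a^t\Omega b).
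  \]
  So $U_+$ is the symplectic group of $V_\R=(\R^4,\Omega)$, and the two
  columns give the isomorphism in (1).

  At the second embedding, $\mathbb B$ becomes Hamilton's quaternions and
  $h$ becomes the standard positive definite Hermitian form. This
  identifies $U_-$. The complex structure $Ja=-a\qi$ on $M_-$ commutes
  with $U_-$, and it satisfies
  \[
  E(Ja,Jb)=E(a,b),\qquad E(a,Ja)=2h(a,a).
  \]
  Hence $E$ is nondegenerate on $M_-$, and
  $y_-=\{a-\sqrt{-1}\,Ja\mid a\in M_-\}$ is a $U_-$-invariant Lagrangian
  subspace of $M_-\otimes\C$. For $v=a-\sqrt{-1}\,Ja\neq0$ we have
  $-\sqrt{-1}\,E(v,\bar v)=2E(a,Ja)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theta}]
  By Lemma~\ref{places}, the form $E$ is symplectic. A symplectic basis
  of $M$ over $\Q$ gives an embedding $\mathbf U\subseteq\Sp_{16}$, and
  \[
  \Gamma'=\mathbf U(\Q)\cap\Gamma_8(4,8)
  \]
  is a torsion free arithmetic subgroup of the semisimple group
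  $\mathbf U$. The group $\mathbf U(\Q)$ embeds in the compact group
  $U_-$, so it has no nontrivial unipotent element. By the compactness
  criterion \cite{BoHC62,MoTa62}, $\Gamma'$ is a cocompact lattice in
  $U_+\times U_-$. The projection to $U_+$ is injective on
  $\mathbf U(\Q)$ and has compact kernel. It therefore identifies
  $\Gamma'$ with a torsion free cocompact lattice in $\Sp(V_\R)$.

  Let $D$ be the Siegel domain of $V_\R$, and identify $D_8$ with the
  Siegel domain of $M\otimes\R=V_\R\oplus V_\R\oplus M_-$. The
  holomorphic map
  \[
  \iota\colon D\to D_8,\qquad \iota(y)=y\oplus y\oplus y_-
  \]
  is equivariant for $U_+\times U_-$, where $U_-$ acts trivially on $D$.
  The group $U_-$ has no nontrivial character, so it acts trivially on
  $\det y_-$. We get an equivariant isomorphism
  $\iota^*\lambda_8\simeq\lambda^2$.

  Since $\lambda$ is trivial on the simply connected domain $D$, it has a
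  nowhere vanishing section $e'$ with $(e')^2=\iota^*e$. The finitely many
  sections
  \[
  s_m=(\theta_m\circ\iota)\,e'
  \]
  of $\lambda$ have no common zero, and their squares are
  $\Gamma'$-invariant. Hence $\Gamma'$ acts on each nonzero $s_m$ through
  a character with values in $\{\pm1\}$. Let $\Gamma\subseteq\Gamma'$ be
  the intersection of the kernels of these characters. It has finite
  index, so it is again a torsion free cocompact lattice. The sections
  $s_m$ descend to $X=\Gamma\backslash D$, where they generate $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AkNa54} Y.~Akizuki and S.~Nakano, \emph{Note on
  Kodaira--Spencer's proof of Lefschetz theorems}, Proc. Japan Acad.
  \textbf{30} (1954), 266--272.

\bibitem{BaEa89} R.~J. Baston and M.~G. Eastwood, \emph{The Penrose
  transform. Its interaction with representation theory}, Oxford
  University Press, 1989.

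\bibitem{Bogomolov79} F.~A. Bogomolov, \emph{Holomorphic tensors and
  vector bundles on projective varieties}, Math. USSR Izv. \textbf{13}
  (1979), 499--555.

\bibitem{Borel63} A.~Borel, \emph{Compact Clifford--Klein forms of
  symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{BoHC62} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups
  of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{Bott70} R.~Bott, \emph{On a topological obstruction to
  integrability}, Global Analysis, Proc. Sympos. Pure Math. XVI, Amer.
  Math. Soc., 1970, 127--131.

\bibitem{Demailly02} J.-P. Demailly, \emph{On the Frobenius integrability
  of certain holomorphic $p$-forms}, Complex geometry (G\"ottingen,
  2000), Springer, 2002, 93--98.

\bibitem{Demazure74} M.~Demazure, \emph{D\'esingularisation des
  vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm.
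  Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{DPPT24} S.~Druel, J.~V. Pereira, B.~Pym and F.~Touzet,
  \emph{Numerically flat foliations and Shafarevich morphisms}, preprint,
  2024.

\bibitem{DPPT26} S.~Druel, J.~V. Pereira, B.~Pym and F.~Touzet,
  \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424, 2026.

\bibitem{EsVi92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing
  theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{Igusa72} J.~Igusa, \emph{Theta functions}, Grundlehren Math.
  Wiss. 194, Springer, 1972.

\bibitem{Lazarsfeld04} R.~Lazarsfeld, \emph{Positivity in algebraic
  geometry I, II}, Springer, 2004.

\bibitem{Lieberman78} D.~I. Lieberman, \emph{Compactness of the Chow
  scheme: applications to automorphisms and deformations of K\"ahler
  manifolds}, Lecture Notes in Math. 670, Springer, 1978, 140--186.

\bibitem{Mok89} N.~Mok, \emph{Metric rigidity theorems on Hermitian
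  locally symmetric manifolds}, World Scientific, 1989.

\bibitem{MoTa62} G.~D. Mostow and T.~Tamagawa, \emph{On the compactness
  of arithmetically defined homogeneous spaces}, Ann. of Math. (2)
  \textbf{76} (1962), 446--463.

\bibitem{Shimura67} G.~Shimura, \emph{Algebraic number fields and
  symplectic discontinuous groups}, Ann. of Math. (2) \textbf{86} (1967),
  503--592.

\bibitem{Shimura79} G.~Shimura, \emph{Automorphic forms and the periods
  of abelian varieties}, J. Math. Soc. Japan \textbf{31} (1979),
  561--592.

\bibitem{Sullivan76} D.~Sullivan, \emph{Cycles for the dynamical study of
  foliated manifolds and complex manifolds}, Invent. Math. \textbf{36}
  (1976), 225--255.

\end{thebibliography}

\end{document}
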